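# Dipolar quantum droplets: Sharp laws for the binding threshold, the energy and the shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas of magnetic atoms can bind into a droplet when the dipolar attraction exceeds the contact repulsion, $\varepsilon_{\rm dd}>1$. Such droplets are described by the extended Gross–Pitaevskii energy, which has mostly been studied numerically or with trial functions. We determine its minimum asymptotically, with sharp constants, for large atom numbers and for $\varepsilon_{\rm dd}\to1$. No assumption is made on the symmetry, connectedness or extent of the state.

Both limits follow from one effective theory along the dipole axis. The critical atom number diverges as $(\varepsilon_{\rm dd}-1)^{-3}|\ln(\varepsilon_{\rm dd}-1)|^{1/2}$, faster than the power $-5/2$ given by dimensional analysis. The energy of a large droplet exceeds its bulk value by an explicit multiple of $N^{5/7}(\ln N)^{1/7}$, and its radius varies along the axis as a stretched cycloid.

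**Contents**

I. Introduction to self-bound dipolar droplets
II. The cross-section and the axial profile
III. From three dimensions to one
IV. The liquid–gas boundary
V. The shape of large droplets
VI. Perspectives

## I. Introduction to self-bound dipolar droplets

Quantum fluctuations can arrest the collapse of a dipolar condensate and turn it into a dilute liquid. This effect is central to the review of Chomaz *et al.* [1]. The liquid survives without a trap above a critical atom number, which has been measured in dysprosium [2,3]. Here we derive the asymptotic form of this liquid–gas boundary, together with the energy and shape of the droplets above it.

We first introduce the model (Sec. I A) and earlier work (Sec. I B). We then give a simple picture (Sec. I C) and state the results (Sec. I D).

### A. The extended Gross–Pitaevskii energy

For dipoles polarised along $z$ in free space, the energy is [1,4–6]

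$$
\int\Big[\frac{\hbar^2}{2m_{\rm at}}|\nabla\psi|^2+\frac g2|\psi|^4+\frac12\Phi_{\rm dd}|\psi|^2+\frac{64}{15\sqrt\pi}\,g\,a^{3/2}Q_5|\psi|^5\Big]d^3x. \tag{1}
$$

Here $a$ is the scattering length and $g=4\pi\hbar^2a/m_{\rm at}$. The field $\Phi_{\rm dd}$ is obtained from $|\psi|^2$ by the Fourier multiplier $g\varepsilon_{\rm dd}(3k_z^2/k^2-1)$. As usual,

$$Q_5={\rm Re}\int_0^1[1+\varepsilon_{\rm dd}(3y^2-1)]^{5/2}dy,$$

which equals $3\sqrt3/2$ at $\varepsilon_{\rm dd}=1$.

Let $\delta=\varepsilon_{\rm dd}-1>0$. We measure densities in units of $\rho_0=25\pi\delta^2/(4096Q_5^2a^3)$, energies per atom in units of $e_0=g\delta\rho_0/6$, and lengths in units of $\xi=\hbar/\sqrt{2m_{\rm at}e_0}$. Two parameters remain:

$$
\beta=\frac{9\varepsilon_{\rm dd}}{\delta}>9,\qquad N=\frac{N_{\rm at}}{\rho_0\xi^3},\qquad\text{where}\quad\rho_0\xi^3=\frac{24\sqrt3\,Q_5}{5\pi^2}\,\delta^{-5/2}. \tag{2}
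$$

A phase gradient only raises the energy, so we consider non-negative $u\in H^1(\mathbb R^3)$ with density $\rho=u^2$ and $\int\rho=N$. Equation (1) becomes

$$
\mathcal E[u]=\int(|\nabla u|^2-3u^4+2u^5)+\beta D,\qquad D=\int\frac{k_z^2}{k^2}|\hat\rho|^2\frac{d^3k}{(2\pi)^3}. \tag{3}
$$

We denote its infimum by $E$. Spreading the gas shows that $E\le0$. The dilation $u(x/\lambda)$ multiplies the kinetic energy by $\lambda$, and $N$ and all other terms by $\lambda^3$. Hence $E/N$ does not increase with $N$. The critical number $N_c$ separates $E=0$ from $E<0$.

It is convenient to subtract the bulk energy $-N$, which leaves a sum of non-negative terms:

$$
X=\mathcal E+N=\int\big(|\nabla u|^2+W(u)\big)+\beta D,\qquad W(u)=u^2(1-u)^2(1+2u). \tag{4}
$$

### B. Preliminary works

Wächtler and Santos [5] and Baillie *et al.* [6] found self-bound solutions numerically and with a Gaussian ansatz. Reference [1] estimates the critical number by a power of $1-\varepsilon_{\rm dd}f_{\rm dip}(\kappa)$, where $\kappa$ is the aspect ratio and $f_{\rm dip}\to1$ for a needle. The exponent printed there is $-2/5$, while dimensional analysis, Eq. (2), gives $-5/2$. This estimate leaves $\kappa$ undetermined. Luo and Stylianou [7] proved that ground states exist for $N>N_c$ and not for $N<N_c$. They bounded $N_c$ but did not characterise it.

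Pal *et al.* [8] studied an infinitely long droplet, which is the transverse problem of Eq. (5) below. Zwerger [9] argued from a balance of uniaxial stresses that $\kappa\sim N^{-1/4}$.

The closest rigorous results concern magnetic domains with a sharp boundary. Knüpfer and Nolte [10] found the scaling $V^{5/7}(\ln V)^{1/7}$ of the energy at large volume $V$. Knüpfer and Stantejsky [11] derived a limiting functional of the cross-sectional area, assuming that the rescaled domains stay in a bounded region, and described its minimiser implicitly. The exponent $5/7$ and that functional are due to these works. We treat the diffuse problem (3) without such a restriction, including the threshold region, where the droplet has no sharp surface.

### C. Simple description of a slender droplet

The following picture motivates our definitions and is not used in the proofs. Write $x=(\mathbf r,z)$ and let $n(z)=\int\rho\,d^2r$ be the line density. In a slender droplet each cross-section relaxes separately. At line density $s$, its excess energy per atom is

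$$
c(s)=\frac1s\inf\Big\{X_2[v]:v\ge0,\ \int_{\mathbb R^2}v^2=s\Big\},\qquad X_2[v]=\int_{\mathbb R^2}\big(|\nabla v|^2+W(v)\big). \tag{5}
$$

The term $D$ is the Coulomb energy of the charge $\partial_z\rho$. For a thin body it is close to $(2\pi)^{-1}\ln(1/\kappa)\int n'^2$. This suggests the one-dimensional problem

$$
J=\inf\Big\{\int\big[Kn'^2+n\,c(n)\big]dz:\ n\ge0,\ \int n=N\Big\}. \tag{6}
$$

The self-consistent stiffness $K$, and the resulting reduced atom number $\nu$, turn out to be

$$
K=\frac{\beta\ln(\beta^3N)}{14\pi},\qquad \nu=\frac N{\sqrt K}. \tag{7}
$$

### D. Main results

We write $\simeq$ when the ratio of the two sides tends to one.

**• Result 1 (energy across the phase diagram).** As $\beta^3N\to\infty$, uniformly in $\beta>9$ and $N\ge1$,

$$
E+N\simeq J=\min_{M>0}\Big\{Nc(M)+4\sqrt K\int_0^M\!\sqrt{s[c(s)-c(M)]}\,ds\Big\}. \tag{8}
$$

**• Result 2 (liquid–gas boundary).** The parameter-free constant

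$$
\nu_c=\inf_{M:\,c(M)<1}\frac{4\int_0^M\sqrt{s[c(s)-c(M)]}\,ds}{1-c(M)} \tag{9}
$$

is finite and positive. As $\varepsilon_{\rm dd}\to1^+$, one has $N_c\simeq\nu_c\sqrt{\beta\ln\beta/4\pi}$. In physical units,

$$
N_{{\rm at},c}\simeq\frac{162\,\nu_c}{5\pi^{5/2}}\;\frac{|\ln(\varepsilon_{\rm dd}-1)|^{1/2}}{(\varepsilon_{\rm dd}-1)^3}. \tag{10}
$$

Moreover, for every $\varepsilon_{\rm dd}>1$, any metastable droplet (a local minimum at fixed $N$) has $N\ge\sqrt{2/3}\,N_c$.

**• Result 3 (large droplets).** Let $\nu\to\infty$, for instance $N\to\infty$ at any fixed $\varepsilon_{\rm dd}>1$. With $\sigma=6(1+\sqrt3)/35$,

$$
E+N\simeq\frac75\big(100\pi^5\sigma^6K\big)^{1/7}N^{5/7}. \tag{11}
$$

Define a radius and a half-length by

$$
R=\Big(\frac{32\sigma N^2}{25\pi^5K}\Big)^{1/7},\qquad Z=\frac{4N}{5\pi R^2}. \tag{12}
$$

Let $\varrho(z)$ be the stretched cycloid

$$
\varrho=\frac R2(1+\cos\theta),\qquad z=\frac Z\pi(\theta+\sin\theta),\qquad|\theta|\le\pi, \tag{13}
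$$

extended by zero for $|z|>Z$. Then all states with $X\simeq J$, in particular the ground states, satisfy after a translation along $z$

$$
\frac1N\int dz\,\inf_{\mathbf r_0}\int d^2r\,\Big|\rho(\mathbf r,z)-\mathbf 1_{\{|\mathbf r-\mathbf r_0|<\varrho(z)\}}\Big|\to0. \tag{14}
$$

The cross-sections thus become discs of bulk density and radius $\varrho(z)$. At fixed $\varepsilon_{\rm dd}$, the ratio $R/Z$ is proportional to $N^{-1/7}(\ln N)^{-3/7}$. It decays more slowly than the law proposed in Ref. [9].

## II. The cross-section and the axial profile

In this section we collect the properties of $c$ (Sec. II A) and solve the problem (6) (Secs. II B and II C).

### A. Energy of a cross-section

**• Monotonicity.** Setting $v=w(\mathbf r/\sqrt s)$ gives

$$c(s)=\inf_{\|w\|_2=1}\Big\{\frac1s\int|\nabla w|^2+\int W(w)\Big\}.$$

Both terms are non-negative. Hence $c(s)$ is non-increasing and $sc(s)$ is non-decreasing. In particular, $c$ is continuous.

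**• Onset of binding.** Weinstein's inequality [12] reads $3\int v^4\le(s/s_T)\int|\nabla v|^2$. Here $6s_T\approx11.7$ is the squared norm of the positive solution of $\Delta Q-Q+Q^3=0$ in the plane. Combined with $-3yv^4+2v^5\ge-y^3v^2$ for $y\ge0$, it gives the upper bound in

$$
\frac{25}{32}\Big(1-\frac{2\pi}{3s}\Big)_+^3\le1-c(s)\le\Big(1-\frac{s_T}s\Big)_+^3. \tag{15}
$$

For the lower bound, a Gaussian of peak density $p$ has $X_2/s=1+\pi p/s-\frac32p+\frac45p^{3/2}$, which we minimise over $p$. Thus $c\le1$, with equality for $s\le s_T$. We set $c(0)=1$.

The infimum in Eq. (9) is therefore finite. Keeping only $s\le s_T$ in its integral gives $\nu_c\ge\frac83s_T^{3/2}>0$.

**• Thick cross-sections.** The constant $\sigma=2\int_0^1\sqrt W$ is the surface tension, which has the same form as for Bose mixtures [13]. We claim that

$$
\lim_{s\to\infty}\sqrt s\,c(s)=\tau\equiv2\sqrt\pi\,\sigma. \tag{16}
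$$

Fix a small $\eta>0$. Solving $\omega'=\sqrt{W(\omega)}+\eta'$ with $\eta'>0$ small produces a wall profile $\omega$. It is non-decreasing and Lipschitz, vanishes on $(-\infty,0]$, equals one beyond a finite distance, and satisfies $\int(\omega'^2+W(\omega))\le\sigma+\eta$. The state $\omega(r_1-|\mathbf r|)$ has $X_2\le2\pi r_1(\sigma+\eta)$ and $s\simeq\pi r_1^2$. This proves the upper bound.

For the lower bound we follow Modica [14]. By the coarea formula,

$$
X_2[v]\ge2\int\sqrt{W(v)}\,|\nabla v|=2\int_0^\infty\sqrt{W(y)}\ {\rm Per}\{v>y\}\,dy. \tag{17}
$$

Since $W\ge\eta^2v^2$ wherever $|v-1|\ge\eta$, the set $\{v>1-\eta\}$ has area at least $(s-X_2/\eta^2)/(1+\eta)^2$. For near-minimisers, $X_2=O(\sqrt s)$. We apply the isoperimetric inequality to every level $y\le1-\eta$, and let $s\to\infty$ and then $\eta\to0$. This gives Eq. (16).

### B. The one-dimensional problem

The natural scales of line density, length, energy and slenderness are

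$$
A=\nu^{4/7},\quad L=\frac NA,\quad U=\frac N{\sqrt A}=\frac{KA^2}L,\quad\Lambda=\frac L{\sqrt A}=(NK^3)^{1/7}. \tag{18}
$$

Put $n=Af(z/L)$ and $c_A(s)=\sqrt A\,c(As)$. Then $J=Uj(A)$, where

$$
j(A)=\inf\Big\{\int\big[f'^2+fc_A(f)\big]:f\ge0,\ \int f=1\Big\}.
$$

We include $A=\infty$, with $c_\infty(s)=\tau/\sqrt s$. By Sec. II A, $c_A\to c_{A_*}$ locally uniformly on $(0,\infty)$ whenever $A\to A_*\in(0,\infty]$.

Define

$$
h_M(s)=s[c_A(s)-c_A(M)],\qquad\Psi_A(M)=c_A(M)+4\int_0^M\sqrt{h_M}\,ds.
$$

A profile $f\in H^1(\mathbb R)$ with maximum $M$ crosses each lower positive level at least twice. Hence

$$
c_A(M)+\int\big[f'^2+h_M(f)\big]\ge c_A(M)+2\int|f'|\sqrt{h_M(f)}\ge\Psi_A(M). \tag{19}
$$

If $\int f=1$, the left side is the functional defining $j$. Thus $j\ge\min\Psi_A$.

We now prove equality for finite $A$. The function $\Psi_A$ is continuous, equals $\sqrt A$ for small $M$, and diverges as $M\to\infty$. If its minimum is $\sqrt A$, a widely spread $f$ approaches this value.

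Otherwise let $M$ be the smallest minimiser. Since $\Psi_A$ is constant on any interval where $c_A$ is, $h_M>0$ on $(0,M)$. For small $\eta>0$, choose $M'<M$ with $c_A(M')=c_A(M)+\eta$. The inequality $\Psi_A(M')\ge\Psi_A(M)$ implies

$$
\eta\ge4\int_0^{M'}\Big(\sqrt{h_M}-\sqrt{h_M-\eta s}\Big)ds\ge2\eta\int_0^{M'}\frac{s\,ds}{\sqrt{h_M}}.
$$

Letting $\eta\to0$ gives $2\int_0^Ms\,ds/\sqrt{h_M}\le1$. This integral is the mass of one rising and one falling solution of $|f'|=\sqrt{h_M(f)}$. We join them by a plateau at height $M$ so that $\int f=1$. The resulting profile saturates Eq. (19). It has compact support, because $h_M$ is linear near zero, and $\sqrt f$ is Lipschitz, because $f'^2\le\sqrt A\,f$.

This proves $j=\min\Psi_A$, which is the expression for $J$ in Eq. (8). It also shows that $J<N$ exactly when $\nu>\nu_c$.

### C. The cycloid

For $A=\infty$ we use $\int_0^1(\sqrt y-y)^{1/2}dy=\pi/8$ and find

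$$\Psi_\infty(M)=\tau M^{-1/2}+\frac\pi2\sqrt\tau\,M^{5/4}.$$

Its unique minimiser $M_*$ satisfies

$$
M_*^{7/4}=\frac{4\sqrt\tau}{5\pi},\qquad\Psi_\infty(M_*)=\frac75\,\tau M_*^{-1/2}=\frac75(100\pi^5\sigma^6)^{1/7}. \tag{20}
$$

With $\zeta=z/L$, the equation $f'^2=\tau(\sqrt f-f/\sqrt{M_*})$ is solved by

$$
f_*=\frac{M_*}4(1+\cos\theta)^2,\qquad\zeta=\frac{M_*^{3/4}}{\sqrt\tau}(\theta+\sin\theta),\qquad|\theta|\le\pi. \tag{21}
$$

The mass of $f_*$ is $5\pi M_*^{7/4}/(4\sqrt\tau)=1$, so no plateau is needed and $j(\infty)=\Psi_\infty(M_*)$. Setting $\pi\varrho^2=Af_*(z/L)$ yields Eqs. (12) and (13), and $Uj(\infty)$ is the right side of Eq. (11).

Up to rescaling, this also solves the limit problem of Ref. [11] in closed form. The radius and length obtained here differ from the numerical values quoted in that preprint.

**• Continuity of $j$ on $(0,\infty]$.** At finite $A_*$, the two monotonicity properties give $c_A/c_{A_*}\to1$ uniformly, so $j(A)\to j(A_*)$. As $A\to\infty$, we have $j(A)\le\Psi_A(M_*)\to j(\infty)$. Conversely, let the minimisers of $\Psi_A$ tend to $M\in[0,\infty]$ along a subsequence. Fatou's lemma gives $\liminf j(A)\ge\Psi_\infty(M)\ge j(\infty)$, where $\Psi_\infty$ is infinite at both endpoints.

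## III. From three dimensions to one

Throughout this section we consider a sequence of parameters with $\beta^3N\to\infty$ and $A\to A_*\in(0,\infty]$. We show that

$$
(E+N)/U\to j(A_*). \tag{22}
$$

Constants $C$ do not depend on the position in the sequence. By Eqs. (7) and (18),

$$
\Lambda\to\infty,\qquad\frac\beta{2\pi}\ln\Lambda\simeq K. \tag{23}
$$

### A. The dipolar energy, scale by scale

The identity $k^{-2}=\int_0^\infty e^{-tk^2}dt$ splits $D$ into positive contributions from the length scales $\sqrt t$:

$$
D=\int_0^\infty\|e^{t\Delta/2}\partial_z\rho\|_2^2\,dt. \tag{24}
$$

For a real function $\phi$ on the transverse plane we also have

$$
4\pi t\,\|e^{t\Delta_\perp/2}\phi\|^2_{L^2(\mathbb R^2)}=\iint e^{-|\mathbf r-\mathbf r'|^2/4t}\phi(\mathbf r)\phi(\mathbf r'). \tag{25}
$$

Collecting a logarithm one scale at a time is familiar from the theory of vortices [15]. Here it avoids the assumption that the gas forms a single filament.

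### B. Upper bound

**• Dipolar energy of a thin body.** Suppose that $\rho$ is supported in $|\mathbf r|\le C\sqrt A$, $|z|\le CL$. Suppose also that, for each $z$ and every transverse disc $B$ of any radius $r_1$,

$$
\int_B|\partial_z\rho|\,d^2r\le Cr_1/\Lambda. \tag{26}
$$

In particular $\int|\partial_z\rho|\,d^2r\le CA/L$. We split Eq. (24) into three ranges. In the first two we drop the axial smoothing, which is a contraction, and use Eq. (25) with $\phi=\partial_z\rho$.

- For $t\le A$, the double integral is at most $C(A/L)\sqrt t/\Lambda$ by Eq. (26). This range contributes at most $CA^2/L$.
- For $A\le t\le L^2$, the Gaussian differs from one by at most $CA/t$ on the support. The double integral is then at most $n'^2+C(A/L)^2A/t$.
- For $t\ge L^2$, the integrand of Eq. (24) is at most $(4\pi t)^{-3/2}\|\partial_z\rho\|_1^2\le CA^2t^{-3/2}$.

The sum is $D\le(2\pi)^{-1}\ln\Lambda\int n'^2+CA^2/L$. By Eq. (23),

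$$
\beta D\le(1+o(1))K\int n'^2+o(U). \tag{27}
$$

**• Trial state for finite $A_*$.** If $j(A_*)=\sqrt{A_*}$, the upper bound follows from $E\le0$. Otherwise let $f$ be the optimal profile of Sec. II B, and fix $\eta>0$.

For each $s\in[0,A_*\max f]$ there is a normalised, non-negative $w\in C_c^\infty(\mathbb R^2)$ such that $X_2[\sqrt{s'}w]\le s'[c(s')+\eta]$ for all $s'$ near $s$. At $s=0$, any sufficiently wide $w$ will do. By compactness, finitely many such functions suffice. This gives a choice $w(\mathbf r,\zeta)$ that is piecewise constant in $\zeta$.

We remove its jumps by normalised linear interpolation. On short enough intervals, this changes $\int X_2\,d\zeta$ by less than $\eta$. We then set

$$u=\sqrt{Af(z/L)}\;w(\mathbf r,z/L).$$

This state has line density $Af(z/L)$ and axial kinetic energy $O(1/L)=o(U)$. It satisfies Eq. (26), since $|\partial_z\rho|\le C/L$ on a bounded cross-section. Hence $\limsup X/U\le j(A_*)+O(\eta)$.

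**• Trial state for $A_*=\infty$.** Define $\sqrt{f_\eta}=(\sqrt{f_*}-\eta)_+$. This function is Lipschitz, and $|f_\eta'|\le|f_*'|$. With $\pi\varrho_\eta^2=Af_\eta(z/L)$ and the wall profile of Sec. II A, we set

$$u=\omega(\varrho_\eta(z)-|\mathbf r|).$$

Since $|\varrho_\eta'|\le C/\Lambda$, the local terms of $X$ are at most $(1+C\Lambda^{-2})(\sigma+\eta)\int2\pi\varrho_\eta\,dz$.

At each $z$, the charge $\partial_z\rho$ is a superposition of uniformly charged circles of radius at most $\varrho_\eta$. Their charges per unit length have one sign and add up to at most $|\varrho_\eta'|$ in modulus. This gives Eq. (26), as well as $|n'|\le|(\pi\varrho_\eta^2)'|$. Therefore $\limsup X/U\le j(\infty)+O(\eta)$.

The norm of $u$ is $N[\int f_\eta+o(1)]$. We restore it to $N$ by a dilation, which multiplies $X$ by at most the same factor as the norm.

In both cases, $\eta\to0$ gives the upper bound in Eq. (22).

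### C. Lower bound

Consider any sequence of states with $X\le CU$. We pass to subsequences freely.

**• An effective line density.** The dipolar energy cannot be bounded below by $K\int n'^2$, because $n$ may be shared between distant filaments. We use instead

$$
m(z)=\sqrt{4\pi t}\,\|e^{t\Delta_\perp/2}\rho(\cdot,z)\|_2,\qquad\tilde m(z)=\sqrt{4\pi t}\,\|(e^{t\Delta/2}\rho)(\cdot,z)\|_2,
$$

with norms taken in the transverse plane. For thin, well-separated filaments, $m^2$ is close to the sum of their squared line densities.

Equation (25) gives $m\le n$. Minkowski's inequality gives $\tilde m\le e^{t\partial_z^2/2}m$, so that $\int\tilde m\le N$. With $q=|\mathbf k_\perp|$,

$$
e^{-tq^2}\big(1-e^{-tk_z^2/2}\big)^2\,\frac{k_z^2+q^2}{k_z^2}\le1+\tfrac12tq^2e^{-tq^2}\le2.
$$

The triangle inequality and Plancherel's theorem then yield

$$
\|m-\tilde m\|_2^2\le8\pi tD. \tag{28}
$$

The derivative of a norm is bounded by the norm of the derivative. Equation (24) thus implies $D\ge\int_0^\infty\|\tilde m'\|_2^2\,dt/(4\pi t)$. The interval

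$$
A\ln^3\Lambda\le t\le L^2/\ln^2\Lambda \tag{29}
$$

has logarithmic length $\simeq2\ln\Lambda$. By Eq. (23), it contains a value of $t$ for which

$$
\beta D\ge(1-o(1))K\|\tilde m'\|_2^2. \tag{30}
$$

We fix this $t$ for each state.

**• The limiting profile.** Let $\tilde b(\zeta)=\tilde m(L\zeta)/A$ and $b(\zeta)=m(L\zeta)/A$. We have $\int\tilde b\le1$, and $\|\tilde b'\|_2\le C$ by Eq. (30). So $\tilde b$ is bounded in $H^1(\mathbb R)$. Equations (28) and (29), with $\beta D\le CU$, give

$$\|b-\tilde b\|_2^2\le C/\ln\Lambda\to0.$$

We translate each state so that $\tilde b$ is maximal at $\zeta=0$. Along a subsequence, $\tilde b\to f$ weakly in $H^1$ and locally uniformly, and $b\to f$ almost everywhere. Moreover,

$$
\int f\le1,\qquad\max\tilde b\to M=f(0)=\max f,\qquad\liminf\frac{\beta D}U\ge\int f'^2. \tag{31}
$$

**• Cutting the cross-sections.** We tile the transverse plane with squares $S$ of side $\ell=\sqrt A\ln\Lambda$. Let $\Gamma$ be the set within distance one of their edges, and let $\gamma(z)=\int_\Gamma\rho\,d^2r$. By averaging over the position of the grid, as in Ref. [16], we can arrange that

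$$\int\gamma\,dz\le4N/\ell=o(U).$$

Take a smooth cutoff $0\le\chi\le1$ that vanishes near the edges, equals one outside $\Gamma$, and has $|\Delta\chi|\le C$. For $v=u(\cdot,z)$,

$$\int|\nabla(\chi v)|^2=\int\chi^2|\nabla v|^2-\int v^2\chi\Delta\chi.$$

The function $W(v)/v^2$ is at most one on $[0,1]$ and increases beyond, so $W(\chi v)\le W(v)+v^2\mathbf 1_\Gamma$. Let $s_S=\int_S\chi^2v^2$. Applying Eq. (5) in each square gives

$$
X_2[v]\ge\sum_Ss_S\,c(s_S)-C\gamma,\qquad\sum_Ss_S\ge n-\gamma.
$$

Keeping only pairs of points in the same square in Eq. (25) gives

$$
\sum_Ss_S^2\le\alpha^2m^2,\qquad\alpha=e^{\ell^2/4t}\to1. \tag{32}
$$

Fix a level $s_1>0$. There are two cases.

- If $\alpha m\le s_1$, every square has $c(s_S)\ge c(\alpha m)\ge c(s_1)$. Since $n\ge m$ and $c\le1$, the sum is at least $nc(s_1)+m[c(\alpha m)-c(s_1)]-\gamma$.
- If $\alpha m>s_1$, we discard the squares with $s_S>s_1$. By Eq. (32), they carry a mass of at most $\alpha^2m^2/s_1$. The others have $c(s_S)\ge c(s_1)$.

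In both cases,

$$
X_2[v]\ge nc(s_1)+m[c(\alpha m)-c(s_1)]_+-\frac{c(s_1)}{s_1}\alpha^2m^2\,\mathbf 1_{\{\alpha m>s_1\}}-C\gamma. \tag{33}
$$

**• Passing to the limit.** Choose $s_1=AM'$ with $M'>M$, and let $X_\perp=\int X_2[u(\cdot,z)]\,dz$. Integrating Eq. (33) gives

$$
\frac{X_\perp}U\ge c_A(M')+\int b\,[c_A(\alpha b)-c_A(M')]_+-C\int_{\alpha b>M'}b^2-o(1).
$$

Because $\max\tilde b\to M<M'$, eventually $b\le C(b-\tilde b)$ wherever $\alpha b>M'$. The last integral therefore tends to zero. We apply Fatou's lemma to the first integral and then let $M'\downarrow M$. The result is

$$
\liminf\frac{X_\perp}U\ge c_{A_*}(M)+\int h_M(f), \tag{34}
$$

where $h_M$ is formed with $c_{A_*}$.

Now $X\ge X_\perp+\beta D$. If $M>0$, Eqs. (31), (34) and (19) give

$$
\liminf\frac XU\ge c_{A_*}(M)+\int\big[f'^2+h_M(f)\big]\ge\Psi_{A_*}(M)\ge j(A_*). \tag{35}
$$

If $M=0$, the right side of Eq. (34) is $\sqrt{A_*}$. For finite $A_*$ this is at least $j(A_*)$, and for $A_*=\infty$ it contradicts $X\le CU$.

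This proves Eq. (22), and with it Eq. (11).

## IV. The liquid–gas boundary

Let $\beta\to\infty$ with $N=\nu_0\sqrt{\beta\ln\beta/4\pi}$ and $\nu_0>0$ fixed. Then $K\simeq\beta\ln\beta/4\pi$, so $\nu\to\nu_0$ and $A_*=\nu_0^{4/7}$.

If $\nu_0>\nu_c$, then $j(A_*)<\sqrt{A_*}$, and Eq. (22) gives $E<0$ for large $\beta$. If $\nu_0<\nu_c$, it gives only $E=o(N)$. In Sec. IV A we exclude weakly bound states and obtain $E=0$ exactly. Metastable droplets are the topic of Sec. IV B.

### A. Absence of binding below the threshold

Suppose that $\nu_0<\nu_c$ and that a sequence of states has $\mathcal E<0$, that is, $X/U<\sqrt A$. Let $T=\int|\nabla u|^2$. We derive two incompatible bounds on $NT$.

**• Lower bound on the kinetic energy.** The multiplier $\beta k_z^2/k^2-3$ is negative only in the wedge $|k_z|<\vartheta q$, where $\vartheta^2=3/(\beta-3)$. We bound $|\hat\rho|$ by the $z$-integral of the modulus of the transverse Fourier transform. Integrating over $k_z$ and using Minkowski's inequality gives

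$$
T<3\int_{|k_z|<\vartheta q}|\hat\rho|^2\frac{d^3k}{(2\pi)^3}\le C\vartheta\Big(\int\|\rho(\cdot,z)\|_{\dot H^{1/2}(\mathbb R^2)}\,dz\Big)^2.
$$

The planar Sobolev, Hölder and Weinstein inequalities give

$$
\|v^2\|_{\dot H^{1/2}}\le C\|\nabla v^2\|_{4/3}\le C\|v\|_4\|\nabla v\|_2\le C\|v\|_2^{1/2}\|\nabla v\|_2^{3/2}.
$$

Hölder's inequality in $z$ then yields $T\le C\vartheta N^{1/2}T^{3/2}$, or

$$
NT\ge\beta/C. \tag{36}
$$

**• The limiting profile vanishes.** Apply Sec. III C and suppose that $M>0$. If $c(A_*M)<1$, then $\Psi_{A_*}(M)>\sqrt{A_*}$, because $\nu_0<\nu_c$. If $c(A_*M)=1$, the second expression in Eq. (35) equals $\sqrt{A_*}+\int f'^2>\sqrt{A_*}$. Both cases contradict $X/U<\sqrt A$. Hence $M=0$ and $\max\tilde m\to0$.

**• Upper bound on the kinetic energy.** We now tile the plane with squares of side $\sqrt t$, without a cutoff, and put $s_S=\int_Sv^2$. As in Eq. (32), $\sum s_S^2\le2m^2$. The Gagliardo–Nirenberg inequality on a square states that, for a universal $C_0$,

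$$
\int_Sv^4\le C_0\,s_S\Big(\int_S|\nabla v|^2+\frac{s_S}t\Big).
$$

Let $s_0=1/(6C_0)$. In squares with $s_S\le s_0$, the attraction $3\int_Sv^4$ is at most half of the bracket. In the other squares we use

$$\int_S(-3v^4+2v^5)\ge-s_S\ge-s_S^2/s_0.$$

The latter squares occur only where $m>s_0/\sqrt2$. There $m\le2(m-\tilde m)$ eventually, since $\max\tilde m\to0$. Summing and using Eq. (28),

$$
\mathcal E\ge\frac T2-\frac N{2t}-\frac8{s_0}\|m-\tilde m\|_2^2+\beta D\ge\frac12\Big(T-\frac Nt\Big)+\Big(\beta-\frac{64\pi t}{s_0}\Big)D.
$$

In the present regime, Eq. (29) gives $C^{-1}\ln^3\beta\le t\le C\beta/\ln\beta$. The coefficient of $D$ is therefore eventually positive. So $\mathcal E<0$ forces

$$
NT<N^2/t\le C\beta/\ln^2\beta,
$$

which contradicts Eq. (36). We conclude that $N_c\simeq\nu_c\sqrt{\beta\ln\beta/4\pi}$. Multiplying by $\rho_0\xi^3\simeq108\,\delta^{-5/2}/(5\pi^2)$ and using $\beta\simeq9/\delta$ gives Eq. (10).

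**• Completion of Result 1.** Every sequence with $\beta^3N\to\infty$ has a subsequence on which $A\to A_*\in[0,\infty]$. For $A_*>0$, Eq. (8) follows from Eq. (22) and the continuity of $j$. For $A_*=0$ we have $\nu\to0$, which forces $\beta\to\infty$. Since $\nu$ increases with $N$ at fixed $\beta$, eventually $N<N_c$ and $\nu<\nu_c$. Then $E+N=N=J$.

### B. Metastable droplets

Droplets of positive energy can persist below $N_c$. We bound this range with a virial rescaling of the kind used by Killip *et al.* [17] for the cubic–quintic Schrödinger equation.

Write $\mathcal E=T+V+P$, with $V=-3\int u^4+\beta D$ and $P=2\int u^5$. A local minimum is stationary under $u\to\lambda^{3/2}u(\lambda x)$, so

$$\tfrac23T+V+\tfrac32P=0.$$

The state $w(x)=\frac32u(\sqrt{3/2}\,x)$ has norm $\sqrt{3/2}\,N$ and energy

$$\mathcal E[w]=(3/2)^{5/2}\big(\tfrac23T+V+\tfrac32P\big)=0.$$

For every $\lambda>1$, the state $w(x/\lambda)$ then has the negative energy $(\lambda-\lambda^3)\int|\nabla w|^2$. Hence $\sqrt{3/2}\,N\ge N_c$, which completes Result 2.

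Ground states exist for $N>N_c$ [7]. The threshold for metastable droplets therefore lies between $\sqrt{2/3}\,N_c$ and $N_c$, and it diverges with the same power and logarithm as Eq. (10).

## V. The shape of large droplets

It remains to prove Eq. (14). Let $A\to\infty$ and $X/U\to j(\infty)$. We first identify the line density and then the cross-sections.

### A. Line density

All inequalities in Eq. (35) are now equalities, so $M=M_*$. Equality in Eq. (19) forces $f$ to be monotone on each side of its maximum, with $|f'|=\sqrt{h_M(f)}$. Thus $f$ consists of the two halves of $f_*$, possibly separated by a plateau. These halves already have unit mass, while $\int f\le1$. Hence $f=f_*$.

The rescaled line density $p(\zeta)=n(L\zeta)/A$ satisfies $p\ge b$ and $\int p=\int f_*=1$. Since $b\to f_*$ almost everywhere, dominated convergence gives

$$
\int|p-f_*|=2\int(f_*-p)_+\to0. \tag{37}
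$$

The limit does not depend on the subsequence, so the whole sequence converges. Equation (31) also gives

$$
\limsup\frac{X_\perp}U\le j(\infty)-\int f_*'^2=\tau\int\sqrt{f_*}. \tag{38}
$$

### B. Cross-sections

Fix a small $\eta>0$ and let $\sigma_\eta=2\int_\eta^{1-\eta}\sqrt W$. By Eq. (17), there is a level $y\in[\eta,1-\eta]$ for which the sections $\Omega_z$ of $\Omega=\{u>y\}$ satisfy

$$
\int{\rm Per}\,\Omega_z\,dz\le X_\perp/\sigma_\eta. \tag{39}
$$

Outside $\Omega$ we have $\rho\le W/\eta^2$. Inside we have $|\rho-1|\le(1+1/\eta)\sqrt W$, and $|\Omega|\le N/\eta^2$. Since $\int W\le X=o(N)$, the Cauchy–Schwarz inequality gives

$$\|\rho-\mathbf 1_\Omega\|_1=o(N).$$

By Eq. (37), the rescaled areas $|\Omega_{L\zeta}|/A$ then tend to $f_*$ in $L^1$.

Let $d(z)={\rm Per}\,\Omega_z-2\sqrt{\pi|\Omega_z|}\ge0$ be the isoperimetric deficit. Equations (38) and (39), with Fatou's lemma for the areas, give

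$$
\limsup\frac1U\int d(z)\,dz\le C\Big(\frac\sigma{\sigma_\eta}-1\Big).
$$

The quantitative isoperimetric inequality [18] provides a disc $B_z$ of area $|\Omega_z|$ such that

$$|\Omega_z\triangle B_z|^2\le C|\Omega_z|^{3/2}d(z).$$

Sections with $|\Omega_z|>2AM_*$ have total volume $o(N)$, by the $L^1$ convergence. On the others, $\int|\Omega_z|^{3/2}dz\le C\sqrt A\,N=CN^2/U$. The Cauchy–Schwarz inequality thus yields

$$
\limsup\frac1N\int|\Omega_z\triangle B_z|\,dz\le C\Big(\frac\sigma{\sigma_\eta}-1\Big)^{1/2},
$$

with $C$ independent of $\eta$. Replacing $B_z$ by the concentric disc of radius $\varrho(z)$ costs another $o(N)$. Letting $\eta\to0$ proves Eq. (14) and completes Result 3.

## VI. Perspectives

A single function, the energy $c(s)$ of an infinite filament, fixes the asymptotic energy of finite droplets from the threshold to the macroscopic liquid. At the threshold, the dipolar cost of the droplet's ends raises the critical number by a factor of order $(|\ln\delta|/\delta)^{1/2}$ over the dimensional estimate. In this limit the gas parameter $\rho_0a^3$ and the discarded imaginary part of $Q_5$ both vanish, so it is a favourable regime for the model. For large droplets, the limiting body fills $5/8$ of its circumscribed cylinder, compared with $2/3$ for a spheroid.

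All statements concern the functional (1), and we do not derive it from the many-body problem. They are also leading-order results. We expect the corrections to decay only logarithmically, so a quantitative comparison with present experiments will require the constant that accompanies $\ln\Lambda$. Finally, Eq. (14) does not show that the centres of the discs are aligned. Displacing them by about one radius over the length of the droplet affects the energy only at that next order.
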